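\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\nor}[1]{\| #1\|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fast orthonormal wavelets on graphs]{Fast orthonormal wavelets on arbitrary graphs\\ or Haar bases that diagonalize\\ the square root of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A12, 42C40, 05C50, 05C85, 60J27}
\keywords{Graph signal processing, multiresolution analysis, Haar basis, graph Fourier transform, total variation, Jackson inequality.}

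\begin{abstract}
We prove that every finite connected weighted graph has a Haar basis in which the square root of the Laplacian is diagonal up to a polylogarithmic factor. This factor depends only on the smallest mass of a vertex, and not on the geometry or on the edge weights. The wavelets are also localized in space, near the Heisenberg scale. The exponent $1/2$ is optimal, and a power of the logarithm has to be lost. A perturbation of this basis gives orthonormal band-limited wavelets, which satisfy Jackson inequalities of all orders and, for polynomially bounded weights, have a transform of nearly linear cost. The same construction provides a Haar basis that characterizes total variation and compresses signals of bounded variation almost as well as any orthonormal basis.
\end{abstract}

\maketitle

\section{Introduction}

Measurements taken on a sensor network, a road map or a brain are functions on the vertices of a weighted graph. To compress or denoise them, one would like a basis that does for the graph what wavelets do for the line (see the survey \cite{Sh}). This paper constructs such bases on all graphs. We first recall what is to be imitated.

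\subsection{Wavelets on the discrete circle.}
On $\Z/n\Z$, with $n$ a power of $2$, the Haar basis is obtained by halving intervals and comparing the means of a signal on the two halves. It is orthonormal, its transform costs $O(n)$ operations, and a wavelet of length $r$ has frequency about $1/r$. More precisely, weighted sums of squared Haar coefficients are equivalent to the Sobolev norms of order less than $1/2$. Meyer's wavelets are band-limited and do the same for all orders, at a cost $O(n\log n)$. We refer to \cite{Ma} for these facts.

\subsection{Wavelets on a weighted graph.}
We use the setting of Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM}. A \emph{graph} is a triple $(\XX,w,\mu)$, where $\XX$ has $n\ge2$ points, $\mu$ is a positive probability measure, and $w\geq 0$ gives the jump rates of an irreducible Markov process. The \emph{conductances} $c(x,y)=\mu(x)w(x,y)$ are assumed to be symmetric. The Laplacian
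\[
Lf(x)=\sum_y w(x,y)\,(f(x)-f(y))
\]
is self-adjoint on $\ell_2(\mu)$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$. We write $d$ for the graph distance, $M$ for the number of edges, and
\[
\alpha=\max_x\sum_{y\neq x}w(x,y),\qquad \mu_*=\min_x\mu(x),\qquad \ell=\log_2(2/\mu_*).
\]
For the combinatorial Laplacian $\mu$ is uniform, so that $\ell=\log_2(2n)$ whatever the edge weights. The letter $C$ denotes absolute constants, unless stated otherwise.

A wavelet system should meet four requirements.
\begin{description}
\item[(R1)] It is a basis, with a conditioning independent of the graph.
\item[(R2)] It is localized in frequency, so that its coefficients measure smoothness.
\item[(R3)] It is localized in space.
\item[(R4)] It has a fast transform.
\end{description}
In \cite{ACGM} a basis is built from random forests and approximate intertwining relations. The bounds on its conditioning grow with the graph, and its Jackson inequality contains an extra term due to the intertwining errors. The authors avoid orthogonalization in order to keep localization, and do not expect their scheme to satisfy (R1) on general graphs. We show that an orthonormal basis can meet (R2), (R3) and (R4) up to powers of $\ell$.

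\subsection{Our approach to downsampling, filtering and weighting.}
To downsample, we use nested partitions, each of which minimizes a potential combining boundary size and entropy. To filter, we sort the children of each cell by escape rate and compare each child with the union of the preceding ones. The resulting Haar basis is adapted to the total variation
\[
V(f)=\sum_{\{x,y\}}c(x,y)\,|f(x)-f(y)|.
\]
This is information on cuts, and turning it into spectral information normally costs a square, as in Cheeger's inequality. We avoid this loss by changing the weights before we start: the construction is applied to $L^{1/2}$, which is itself a graph Laplacian. For these weights, an entropy estimate allows us to pass from $\ell_1$ to $\ell_2$ with a logarithmic loss only.

\subsection{Description of the results.}
Split $\XX$ into two non-empty sets, and go on splitting the parts until only singletons remain. With each split $(A,B)$ associate the unit vector of mean zero that is constant and positive on $A$, constant on $B$, and zero elsewhere. Together with $\psi_0=\ind$, these $n-1$ vectors form an orthonormal basis of $\ell_2(\mu)$, called a \emph{Haar basis}. Its transform is a product of $n-1$ plane rotations.

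\begin{theo}[Haar diagonalization]\label{haar.th}
Every graph has a Haar basis $(\psi_i)_{0\le i<n}$ such that, with $R=C\ell^{13}$, for all $s\in[-\frac12,\frac12]$ and all $f$ of mean zero,
\begin{equation}\label{diag.eq}
R^{-|s|}\,\bra{f,L^sf}\le\sum_{i\ge1}\lambda_i^s\,\bra{f,\psi_i}^2\le R^{|s|}\,\bra{f,L^sf}.
\end{equation}
Moreover, for each $i\ge1$ there is a vertex $x_i$ such that
\begin{equation}\label{space.eq}
\sum_x\mu(x)\,\psi_i(x)^2\,d(x_i,x)\le C\ell^{9/2}\sqrt{\alpha/\lambda_i}\,.
\end{equation}
\end{theo}

For $s>1/2$, no Haar basis of the cycle satisfies \eqref{diag.eq} with $R$ less than a power of $n$. For any $s>0$, the hypercube requires $R$ to be at least of order $\ell/\log\ell$ (Proposition \ref{lower.prop}). The restriction on $s$ disappears if the wavelets are slightly modified.

\begin{theo}[Band-limited wavelets]\label{band.th}
Let $0<\eps<1$. There are $R_\eps\le\ell^{C/\eps}$ and an orthonormal basis $(\xi_i)_{0\le i<n}$ such that $\nor{\xi_i-\psi_i}\le\eps$, and $\xi_i$ is a combination of eigenvectors of $L$ with eigenvalues in $[\lambda_i/R_\eps,R_\eps\lambda_i]$. This basis satisfies \eqref{diag.eq} with $R=R_\eps$ for every real $s$. For all $f$, $s>0$ and $1\le k<n$, it satisfies the Jackson inequality
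\begin{equation}\label{jackson.eq}
\Big\|f-\sum_{i<k}\bra{f,\xi_i}\,\xi_i\Big\|\le\Big(\frac{R_\eps}{\lambda_k}\Big)^s\nor{L^sf}.
\end{equation}
\end{theo}

By the min-max principle, no $k$-dimensional space achieves a constant below $\lambda_k^{-s}$ in \eqref{jackson.eq}. By \eqref{space.eq}, the norm of $\xi_i$ outside a ball of radius $C\eps^{-2}\ell^{9/2}\sqrt{\alpha/\lambda_i}$ is at most $2\eps$.

Signals with jumps are better described by their total variation. For them we use the original weights.

\begin{theo}[Total variation]\label{tv.th}
Every graph has a Haar basis $(\psi_i)$ such that, for all $f$,
\[
V(f)\le\sum_{i\ge1}|\bra{f,\psi_i}|\,V(\psi_i)\le C\ell^3\,V(f).
\]
\end{theo}

It follows that no orthonormal basis compresses the unit ball of $V$ better by more than a factor $C\ell^6$ (Proposition \ref{compress.prop}). Our last result counts arithmetic operations.

\begin{theo}[Computational cost]\label{algo.th}
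Assume that the masses $\mu(x)$ and the non-zero rates $w(x,y)$ lie in $[n^{-a},n^a]$. The following holds with constants depending on $a$ and $\eps$.
\begin{enumerate}
\item Haar bases satisfying Theorems \ref{haar.th} and \ref{tv.th}, with larger powers of $\ell$, can be computed in polynomial time.
\item If \eqref{space.eq} is not required, a randomized algorithm finds such bases with high probability in $O(M\log^Cn)$ operations. It also estimates every $\lambda_i$ within a factor $O(\log^Cn)$.
\item After either preprocessing, the transform in the corresponding basis $(\xi_i)$ of Theorem \ref{band.th}, and its inverse, can be applied with relative error $\eta\le1/2$ in an expected number $O(M\log^C(n/\eta))$ of operations.
\end{enumerate}
\end{theo}

Thus all these graphs have a fast orthogonal Fourier transform of polylogarithmic frequency resolution. We do not obtain bands of bounded ratio, and our powers of $\ell$ are surely not optimal. Unlike \cite{ACGM}, we do not define a Markov generator at each coarse level, since all levels are built from one graph.

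\subsection{Related works.}
Haar bases on a given tree of partitions are studied in \cite{GNC}, where smoothness is defined from the tree. Theorem \ref{haar.th} says that the tree can be chosen so as to recover the smoothness defined by $L$. The closest result to Theorem \ref{tv.th} that we know on general graphs is due to Sharpnack, Krishnamurthy and Singh \cite{SKS}. In their spanning tree basis, a signal that jumps across $k$ edges has $O(k\log^2n)$ non-zero coefficients. This bound is one-sided and does not involve the weights. In the plane, the link between Haar coefficients and total variation is established in \cite{CDPX}.

Spectral graph wavelets \cite{HVG} are fast and localized, but redundant. The filter banks of \cite{NO} are critically sampled and rely on bipartite graphs. Diffusion wavelets \cite{CM} are orthonormal, and are fast under assumptions on the geometry and the spectrum. Regular orthonormal wavelets exist on doubling spaces \cite{AH}. Products of few plane rotations that approximately diagonalize $L$ are sought by numerical optimization in \cite{LGT,RR}. We know of no earlier construction with guarantees for (R1), (R2) and (R4) on graphs of arbitrary geometry.

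Our partitions are inspired by R\"acke's theorem \cite{Ra} that the cuts of a graph are approximated by those of one tree. Their two properties are close to the splitting and merging conditions of \cite{BKR} and to the boundary-linked expanders of \cite{GRST}. We need in addition that $\mu$-means be good representatives of the cells, because this is what gives orthogonality. R\"acke's trees were used to precondition $L$ itself in \cite{MMPRW}, with a loss that can be polynomial in $n$. Bounding the gradient of a transition kernel by its entropy is a known method, see for instance \cite{BDKY}. Proposition \ref{compress.prop} follows Donoho's principle \cite{Do} that unconditional bases are optimal for compression. The proof of Theorem \ref{band.th} uses classical manipulations of close projections \cite{Da,Ka}.

\subsection{Organization of the paper.}
Section \ref{not.sec} fixes notation. Sections \ref{down.sec} and \ref{filter.sec} describe the downsampling and the filters, and prove Theorem \ref{tv.th}. Section \ref{weight.sec} introduces the new weights and proves Theorem \ref{haar.th}. Theorem \ref{band.th} is proved in Section \ref{band.sec}, the lower bounds in Section \ref{lower.sec}, and Theorem \ref{algo.th} in Section \ref{algo.sec}.

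\section{Notations and preliminary results.}\label{not.sec}

\subsection{Functions and cuts.}
Scalar products and the norms $\nor{\cdot}_p$ refer to $\mu$, and $\nor{\cdot}=\nor{\cdot}_2$. We set
\[
\EE(f)=\bra{f,Lf}=\sum_{\{x,y\}}c(x,y)(f(x)-f(y))^2 .
\]
For disjoint sets let $c(A,B)=\sum_{x\in A,y\in B}c(x,y)$, and let $\partial A=c(A,A^c)=V(\ind_A)$. We have $V(f)=\int\partial\{f>t\}\,dt$, and $f$ is, up to a constant, the integral of the indicators of its level sets. Hence a seminorm that vanishes on constants is bounded by $\kappa V$ as soon as this bound holds for indicators. We call this the \emph{coarea argument}.

\subsection{Operators.}
The symbol $\preceq$ denotes the order of quadratic forms. On positive definite operators, the logarithm and the powers in $[0,1]$ preserve this order, and inversion reverses it \cite[Chapter V]{Bh}. Spectral projections are written $\ind(X\le a)$. For self-adjoint $X,Y$ and $r>0$, the Davis--Kahan inequality \cite[Theorem VII.3.1]{Bh} gives
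\begin{equation}\label{dk.eq}
\nor{\ind(X\le a)\,\ind(Y\ge a+r)}\le\nor{X-Y}/r .
\end{equation}
As in \cite{ACGM}, we use the Green kernel
\[
K_q=q(q\Id+L)^{-1}=\int_0^\infty qe^{-qt}e^{-tL}\,dt,\qquad q>0 .
\]
It has positive entries, and is the transition kernel of the process at an independent exponential time of parameter $q$.

\subsection{Haar bases.}
For a split $h=(A,B)$, let $\delta_hf$ be the $\mu$-mean of $f$ on $A$ minus its $\mu$-mean on $B$, and let
\[
\chi_h=\frac{\mu(B)\ind_A-\mu(A)\ind_B}{\mu(A\cup B)},\qquad m_h=\nor{\chi_h}^2=\frac{\mu(A)\mu(B)}{\mu(A\cup B)} .
\]
Then $\psi_h=\chi_h/\sqrt{m_h}$, $\bra{f,\chi_h}=m_h\,\delta_hf$ and
\begin{equation}\label{expand.eq}
f=\mu(f)+\sum_h(\delta_hf)\,\chi_h,\qquad \sum_h|\chi_h(x)|\le\ell\quad\text{for all }x .
\end{equation}
Indeed $|\chi_h(x)|\le\log(\mu(A\cup B)/\mu(A))$ for $x\in A$, likewise for $x\in B$, and these bounds telescope.

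We say that a Haar basis with weights $(\omega_h)$ is \emph{$\kappa$-adapted to $c$} if
\begin{equation}\label{adapted.eq}
V(\chi_h)\le\omega_h\ \text{ for all }h,\qquad \sum_h\omega_h|\delta_hf|\le\kappa V(f)\ \text{ for all }f .
\end{equation}

\section{The downsampling procedure.}\label{down.sec}

\subsection{Hierarchies and their cost.}
A \emph{hierarchy} is a finite rooted tree whose nodes carry non-empty subsets of $\XX$. The root carries $\XX$, the leaves carry singletons, and the children of a node form a partition of it. A node may have a single child. Each internal node $S$ is given a rate $\gamma_S>0$ such that
\begin{equation}\label{rate.eq}
\sum_{Z\text{ child of }S}\partial Z\le4\gamma_S\,\mu(S).
\end{equation}
For a child $Z$ of $S$ we set $\theta_Z=\gamma_S+\partial Z/\mu(Z)$, and we define
\[
\cost_S(f)=\min_{y\in\mathbb R}\sum_{Z\text{ child of }S}\theta_Z\int_Z|f-y|\,d\mu,\qquad \cost(f)=\sum_S\cost_S(f).
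\]

\begin{prop}\label{cost.prop}
There is a hierarchy such that $\cost(\ind_F)\le C\ell^2\,\partial F$ for all $F\subset\XX$.
\end{prop}

This hierarchy is made of the partitions of the next lemma.

\subsection{Construction of the partitions.}
For $j\in\Z$, let $\gamma_j(Z)=2^j+\partial Z/\mu(Z)$. A subset $U$ of $Z$ is a \emph{minority} of $Z$ if $\mu(U)\le\mu(Z)/2$.

\begin{lem}\label{part.lem}
Let $\Gamma=4\ell$. There are partitions $\PP_{j_0},\dots,\PP_{j_1}$, each refining the previous one, going from $\{\XX\}$ to the singletons, with the following properties.
\begin{enumerate}
\item[(A)] If $Z\in\PP_j$ and $U$ is a minority of $Z$, then
\[
\nu(U):=\tfrac12c(U,Z^c)+\gamma_j(Z)\mu(U)\le\Gamma\,c(U,Z\setminus U).
\]
\item[(B)] If $U\subset S\in\PP_{j-1}$, then $\sum_{Z\in\PP_j}c(Z\cap U,Z^c)\le4\,\partial U+2^{j+1}\mu(U)$.
\item[(C)] $\sum_{Z\in\PP_j}\partial Z\le2^j$.
\end{enumerate}
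\end{lem}

\begin{proof}
For $Z\neq\emptyset$, let $\varphi(Z)=2\ell+\log_2\mu(Z)\in[\ell,2\ell]$. Consider the potential
\[
\Phi_j(\PP)=\sum_{Z\in\PP}\big(\partial Z+2^j\mu(Z)\big)\varphi(Z).
\]
Choose $j_0$ such that $2^{j_0}\le\partial U$ for all $U\ne\emptyset,\XX$. Then $\PP_{j_0}=\{\XX\}$ satisfies (A). For $j>j_0$, let $\PP_j$ minimize $\Phi_j$ among the refinements of $\PP_{j-1}$, this partition included. We compare $\PP_j$ with two competitors.

\emph{Splitting.} Let $U\neq\emptyset$ be a minority of $Z$, and set $U'=Z\setminus U$ and $t=\mu(U)/\mu(Z)$. Replacing $Z$ by $U$ and $U'$ changes $\Phi_j$ by at most
\[
4\ell\,c(U,U')-\big(c(U,Z^c)+2^j\mu(U)\big)\log_2\frac1t-c(U',Z^c)\log_2\frac1{1-t}.
\]
We have $\log_2\frac1t\ge1\ge\frac12+t$ and $\log_2\frac1{1-t}\ge t$. The change is therefore at most
\begin{equation}\label{split.eq}
4\ell\,c(U,Z\setminus U)-\nu(U).
\end{equation}
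It is non-negative by minimality, which proves (A).

\emph{Merging.} Let $\emptyset\ne U\subset S\in\PP_{j-1}$. Replace the parts $Z\subset S$ by $U$ and the non-empty sets $Z\setminus U$. We have
\[
\partial(Z\setminus U)=\partial Z+c(Z\cap U,Z\setminus U)-c(Z\cap U,Z^c),\qquad \sum_Zc(Z\cap U,Z\setminus U)\le\partial U .
\]
Bounding $\varphi(Z\setminus U)$ by $\varphi(Z)$, and then using $\ell\le\varphi\le2\ell$, we find that $\Phi_j$ changes by at most
\begin{equation}\label{merge.eq}
\ell\,\Big(4\,\partial U+2^j\mu(U)-\sum_Zc(Z\cap U,Z^c)\Big).
\end{equation}
This proves (B).

Next, $\Phi_j(\PP_j)\le\Phi_j(\PP_{j-1})\le\Phi_{j-1}(\PP_{j-1})+2^j\ell$, so that $\Phi_j(\PP_j)\le2^{j+1}\ell$ by induction. Since $\Phi_j(\PP_j)\ge\ell(2^j+\sum_Z\partial Z)$, we get (C). Finally, (A) forces all parts to be singletons when $j$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cost.prop}]
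The nodes are the parts of the $\PP_j$, with one copy for each level. For $S\in\PP_{j-1}$ let $\gamma_S=\gamma_{j-1}(S)$. Then \eqref{rate.eq} is (B) with $U=S$.

Fix $F\neq\emptyset,\XX$ and $S\in\PP_{j-1}$. Choose $y\in\{0,1\}$ such that $U=\{x\in S:\ind_F(x)\ne y\}$ is a minority of $S$, and let $e_S=c(U,S\setminus U)$. Then
\[
\cost_S(\ind_F)\le\gamma_S\,\mu(U)+\sum_{Z\text{ child of }S}\partial Z\,\frac{\mu(Z\cap U)}{\mu(Z)} .
\]
If $Z\cap U$ is a minority of $Z$, then by (A) the term of index $Z$ is at most $\Gamma c(Z\cap U,Z\setminus U)$. Otherwise we apply (A) to $Z\setminus U$, and the term is at most
\[
\partial Z\le c(Z\cap U,Z^c)+2\Gamma\,c(Z\cap U,Z\setminus U).
\]
We sum over $Z$, use (B) with $\partial U=e_S+c(U,S^c)$, and then (A) for $S$:
\[
\cost_S(\ind_F)\le5\gamma_S\,\mu(U)+4c(U,S^c)+(2\Gamma+4)e_S\le12\,\Gamma e_S .
\]
So the total cost $T_j$ of the parts of $\PP_{j-1}$ is at most $12\Gamma\,\partial F$.

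We also have $T_j\le5\sum_S\gamma_S\mu(S)\le5\cdot2^j$ by \eqref{rate.eq} and (C). Hence the levels with $2^j\le\partial F$ contribute at most $10\,\partial F$. If $2^{j-1}\mu_*>\Gamma\,\partial F$, then all the sets $U$ are empty by (A), and $T_j=0$. At most $C(\ell+\log\Gamma)$ levels remain, so that
\begin{equation}\label{cost.eq}
\cost(\ind_F)\le C\,\Gamma\,(\ell+\log\Gamma)\,\partial F.\qedhere
\end{equation}
\end{proof}

\section{The filtering procedure.}\label{filter.sec}

\subsection{The Haar basis of a hierarchy.}
Consider any hierarchy. Order the children $Z_1,\dots,Z_r$ of an internal node $S$ so that $\theta_i=\theta_{Z_i}$ is non-decreasing, and let $U_i=Z_1\cup\dots\cup Z_i$. For $2\le i\le r$, define the split and the weight
\[
h=(Z_i,U_{i-1}),\qquad \omega_h=2\theta_i\,m_h .
\]
Doing this at every internal node produces a Haar basis.

\begin{prop}\label{filter.prop}
If $\cost(\ind_F)\le\kappa\,\partial F$ for all $F\subset\XX$, this basis is $22\ell\kappa$-adapted to $c$.
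\end{prop}

\begin{proof}
Let $\pi_i=\mu(Z_i)/\mu(U_i)$, so that $\chi_h=\ind_{Z_i}-\pi_i\ind_{U_i}$. The ordering gives $\partial U_{i-1}\le\theta_i\mu(U_{i-1})$. Hence
\[
V(\chi_h)\le(1-\pi_i)\,\partial Z_i+\pi_i\,\partial U_{i-1}\le2\theta_im_h=\omega_h .
\]
By \eqref{rate.eq}, $\sum_i\theta_i\mu(Z_i)\le5\gamma_S\mu(S)$. If $\mu(U_i)\le\mu(S)/2$, this and the ordering give $\theta_i\le10\gamma_S$. Otherwise $\pi_i\le2\mu(Z_i)/\mu(S)$. Since $\sum_{i\ge2}\pi_i\le\log(1/\mu_*)\le\ell-1$, we obtain
\begin{equation}\label{pi.eq}
\theta_i\pi_i\le10\gamma_S,\qquad\sum_{i\ge2}\theta_i\pi_i\le10\,\ell\,\gamma_S .
\end{equation}
For every real $y$,
\[
m_h|\delta_hf|=|\bra{f-y,\chi_h}|\le\int_{Z_i}|f-y|\,d\mu+\pi_i\int_S|f-y|\,d\mu .
\]
Multiply by $2\theta_i$, sum over $i$, and use \eqref{pi.eq} and $\gamma_S\le\theta_Z$. The splits made at $S$ contribute at most $(2+20\ell)\cost_S(f)$ to $\sum_h\omega_h|\delta_hf|$. This gives \eqref{adapted.eq} for indicators, and the coarea argument concludes.
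\end{proof}

\begin{proof}[Proof of Theorem \ref{tv.th}]
Propositions \ref{cost.prop} and \ref{filter.prop} give a $C\ell^3$-adapted basis. Since $|\bra{f,\psi_h}|V(\psi_h)=|\delta_hf|V(\chi_h)$, the upper bound follows from \eqref{adapted.eq}. The lower bound is the triangle inequality.
\end{proof}

\subsection{Compression.}
For an orthonormal basis $\Phi=(\phi_k)$ and $\tau>0$, let
\[
\mathcal C_\tau(\Phi)=\sup_{\mu(f)=0,\ V(f)\le1}\ \sum_k\min\big(\bra{f,\phi_k}^2,\tau^2\big).
\]
The sum is the least possible value of the squared error plus $\tau^2$ times the number of kept coefficients.

\begin{prop}\label{compress.prop}
The basis $\Psi$ of Theorem \ref{tv.th} satisfies $\mathcal C_\tau(\Psi)\le C\ell^6\,\mathcal C_\tau(\Phi)$ for all $\Phi$ and $\tau$.
\end{prop}

\begin{proof}
Let $\mu(f)=0$ and $V(f)\le1$. Set $a_i=\bra{f,\psi_i}/(C\ell^3)$, with the constant of Theorem \ref{tv.th}. With independent uniform signs, $g=\sum_i\pm a_i\psi_i$ always has mean zero and $V(g)\le1$. The variable $Y_k=\bra{g,\phi_k}$ has variance $v_k=\sum_ia_i^2\bra{\psi_i,\phi_k}^2$ and fourth moment at most $3v_k^2$. By the Paley--Zygmund inequality, $Y_k^2\ge v_k/2$ with probability at least $1/12$. The matrix $(\bra{\psi_i,\phi_k}^2)$ is doubly stochastic, so concavity gives
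\[
24\,\mathcal C_\tau(\Phi)\ge\sum_k\min(v_k,\tau^2)\ge\sum_i\min(a_i^2,\tau^2).\qedhere
\]
\end{proof}

\section{The weighting procedure and the localization of the wavelets.}\label{weight.sec}

\subsection{The square root as a graph.}
The identity
\[
L^{1/2}=\frac1\pi\int_0^\infty(\Id-K_q)\,\frac{dq}{\sqrt q}
\]
shows that $L^{1/2}$ is the Laplacian of the graph $(\XX,\hat w,\mu)$ with
\[
\hat w(x,y)=\frac1\pi\int_0^\infty K_q(x,y)\,\frac{dq}{\sqrt q},\qquad x\ne y .
\]
Let $\hat c$ and $\hat V$ be its conductances and its total variation. The symbols $d$, $\alpha$, $V$, $\EE$ and $K_q$ still refer to the original graph. For $r\in[q,2q]$ we have $K_{2q}\le2K_r$ entrywise. Integrating in $r$ gives
\begin{equation}\label{dyadic.eq}
\sum_{q\in2^\Z}\sqrt q\,K_{2q}(x,y)\le9\,\hat w(x,y),\qquad x\neq y .
\end{equation}
The exponent $1/2$ is used in the following lemma.

\begin{lem}\label{green.lem}
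For all $r>0$, all functions $g$ and all $z\in\XX$,
\[
\hat V(K_rg)\le C\ell^{3/2}\sqrt r\,\nor g_1,\qquad \sum_{y\neq z}\hat w(z,y)\,d(z,y)\le C\ell^{3/2}\sqrt\alpha .
\]
\end{lem}

\begin{proof}
Let $u=K_r\ind_z/\mu(z)$. By reversibility, $u$ is the density of $K_r(z,\cdot)$ with respect to $\mu$. It satisfies $Lu=r(\ind_z/\mu(z)-u)$. From $4(\sqrt a-\sqrt b)^2\le(a-b)\log(a/b)$ and $\mu(u\log u)\ge0$, we get
\begin{equation}\label{entropy.eq}
4\,\EE(\sqrt u)\le\bra{Lu,\log u}=r\big(\log u(z)-\mu(u\log u)\big)\le r\ell .
\end{equation}

By the triangle inequality, the first claim reduces to a bound on
\[
\hat V(u)=\frac1\pi\int_0^\infty V_q\,\frac{dq}{\sqrt q},\qquad V_q:=\frac12\sum_{x,y}\mu(x)K_q(x,y)|u(x)-u(y)| .
\]
We bound $V_q$ in three ways. First, $V_q\le1$. Second, by the Cauchy--Schwarz inequality, $\Id-K_q\preceq L/q$ and \eqref{entropy.eq},
\[
V_q^2\le2\,\bra{\sqrt u,(\Id-K_q)\sqrt u}\le r\ell/q .
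\]
Third, adding up the jumps of $u$ along the stationary process until the exponential time gives $V_q\le V(u)/q$. For a level set $F=\{u\ge t\}$,
\[
\sum_{x\in F,\,y\notin F}c(x,y)|u(x)-u(y)|=\bra{\ind_F,Lu}\le r .
\]
Summing over the values $t$ of $u$ gives $V(u)\le nr$, so that $V_q\le nr/q$. We use the three bounds on $(0,r)$, $(r,n^2r)$ and $(n^2r,\infty)$ respectively. The result is $\pi\hat V(u)\le(4+2\sqrt\ell\log n)\sqrt r$, and $\log n\le\ell$.

The sum in the second claim equals $\frac1\pi\int_0^\infty D(r)r^{-1/2}dr$, where $D(r)=\bra{u,d(z,\cdot)}$. Clearly $D(r)\le n$, and counting jumps gives $D(r)\le\alpha/r$. Moreover, by the Cauchy--Schwarz inequality and \eqref{entropy.eq},
\[
rD(r)=-\bra{Lu,d(z,\cdot)}\le V(u)\le\sqrt{2\alpha\,\EE(\sqrt u)}\le\sqrt{\alpha r\ell}.
\]
It remains to cut the integral at $\alpha/n^2$ and $\alpha$.
\end{proof}

\subsection{Frequency localization.}
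We treat at once the whole family of energies
\[
\NN_p(f)=\sum_{\{x,y\}}\hat c(x,y)|f(x)-f(y)|^p .
\]
They are the graph analogues of the Besov energies $B^{1/p}_{p,p}$, and $\NN_2(f)=\bra{f,L^{1/2}f}$.

\begin{prop}\label{besov.prop}
If a Haar basis is $\kappa$-adapted to $\hat c$ and $1<p<\infty$, then for all $f$,
\[
(2\ell)^{1-p}\,\NN_p(f)\le\sum_h\omega_h|\delta_hf|^p\le C_p\,\kappa\,\ell^{3/2}(\ell+\log\kappa)^{p-1}\,\NN_p(f),
\]
where $C_p$ depends only on $p$.
\end{prop}

\begin{proof}
By \eqref{expand.eq} and H\"older's inequality,
\[
|f(x)-f(y)|^p\le(2\ell)^{p-1}\sum_h|\delta_hf|^p\,|\chi_h(x)-\chi_h(y)| .
\]
Summing against $\hat c$ and using $\hat V(\chi_h)\le\omega_h$ gives the lower bound.

For the upper bound, Lemma \ref{green.lem} and \eqref{adapted.eq} give, with $B=C\kappa\ell^{3/2}$,
\begin{equation}\label{ends.eq}
\sum_h\omega_h|\delta_hK_qg|\le B\sqrt q\,\nor g_1,\qquad |\delta_hK_qg|\le2\nor g_\infty .
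\end{equation}
By interpolation (Schur's test),
\begin{equation}\label{scale.eq}
\sum_h\omega_h|\delta_hK_qg|^p\le2^{p-1}B\sqrt q\,\nor g_p^p .
\end{equation}

We now decompose $f$ into scales. For $q\in2^\Z$, let $g_q=f-K_{2q}f$. The resolvent identity reads $K_qg_q=K_{2q}f-K_qf$, so that $f=\mu(f)+\sum_qK_qg_q$. By Jensen's inequality and \eqref{dyadic.eq},
\[
E:=\sum_q\sqrt q\,\nor{g_q}_p^p\le18\,\NN_p(f).
\]
Let $z_{h,q}=\omega_h^{1/p}|\delta_hK_qg_q|$. Both $\nor{g_q}_1$ and $\mu_*^{1/p}\nor{g_q}_\infty$ are at most $\nor{g_q}_p\le(E/\sqrt q)^{1/p}$. So \eqref{ends.eq} gives
\[
z_{h,q}\le E^{1/p}\min\Big\{B\Big(\frac{\sqrt q}{\omega_h}\Big)^{1-1/p},\ 2\Big(\frac{\omega_h}{\mu_*\sqrt q}\Big)^{1/p}\Big\}.
\]
This bound decays geometrically at both ends. For each $h$ there is therefore a set $I_h$ of at most $N=C_p(\ell+\log\kappa)$ values of $q$ such that $\sum_{q\notin I_h}z_{h,q}\le E^{1/p}/n$. By H\"older's inequality on $I_h$ and \eqref{scale.eq},
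\[
\sum_h\omega_h|\delta_hf|^p\le2^{p-1}\Big(N^{p-1}\sum_{h,q}z_{h,q}^p+E\Big)\le2^{p-1}\big((2N)^{p-1}B+1\big)E.\qedhere
\]
\end{proof}

\subsection{Space localization.}

\begin{lem}\label{diam.lem}
Let $Z\subset\XX$ and $\gamma>0$. If $\gamma\mu(U)\le\Gamma\,\hat c(U,Z\setminus U)$ for every minority $U$ of $Z$, then the diameter of $Z$ for $d$ satisfies $\gamma\diam Z\le C\,\Gamma\ell^{5/2}\sqrt\alpha$.
\end{lem}

\begin{proof}
Let $\beta=\max_x\sum_{y\neq x}\hat w(x,y)d(x,y)$. We may assume $|Z|\ge2$. Taking for $U$ a lightest point of $Z$ shows that $\gamma\le\Gamma\beta$. Hence $k=\lceil2\Gamma\beta/\gamma\rceil$ is at most $3\Gamma\beta/\gamma$.

Fix $z\in Z$ and let $B_i=\{x\in Z:d(z,x)\le i\}$. Two points $x,y$ of $Z$ are separated by at most $d(x,y)$ of these balls. If $B_{r+k}$ is a minority of $Z$, summing the hypothesis over $B_r,\dots,B_{r+k-1}$ gives $k\gamma\mu(B_r)\le\Gamma\beta\mu(B_{r+k})$. Thus $\mu(B_{r+k})\ge2\mu(B_r)$. Since $\mu(B_0)\ge\mu_*$, the ball of radius $\lceil\ell\rceil k$ is not a minority. Any two such balls meet, so $\diam Z\le2\lceil\ell\rceil k$. Lemma \ref{green.lem} bounds $\beta$.
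\end{proof}

\begin{proof}[Proof of Theorem \ref{haar.th}]
Apply Sections \ref{down.sec} and \ref{filter.sec} to $(\XX,\hat w,\mu)$. The resulting basis is $C\ell^3$-adapted to $\hat c$. Let $\sigma_h=\omega_h/m_h$, and let $\Sigma$ be the operator on functions of mean zero defined by $\Sigma\psi_h=\sigma_h\psi_h$. Then $\bra{f,\Sigma f}=\sum_h\omega_h(\delta_hf)^2$, and Proposition \ref{besov.prop} with $p=2$ reads
\begin{equation}\label{sigma.eq}
(2\ell)^{-1}L^{1/2}\preceq\Sigma\preceq C\ell^{11/2}L^{1/2}.
\end{equation}
Number the wavelets so that $\sigma_1\le\dots\le\sigma_{n-1}$. By the min-max principle,
\begin{equation}\label{eig.eq}
(2\ell)^{-1}\sqrt{\lambda_i}\le\sigma_i\le C\ell^{11/2}\sqrt{\lambda_i}.
\end{equation}
Together, \eqref{sigma.eq} and \eqref{eig.eq} give \eqref{diag.eq} for $s=1/2$. The other values of $s$ follow by taking powers and inverses.

Now let $h=(Z_k,U_{k-1})$ be a split made at $S\in\PP_{j-1}$, with the notation of Section \ref{filter.sec}. By (A) and Lemma \ref{diam.lem}, both $\gamma_S\diam S$ and $\gamma_j(Z_k)\diam Z_k$ are at most $D=C\ell^{7/2}\sqrt\alpha$. Since $\theta_k\le\gamma_S+\gamma_j(Z_k)$, we get $\theta_k\diam Z_k\le2D$. The probability measure $\psi_h^2\mu$ gives mass $\pi_k$ to $U_{k-1}$ and the rest to $Z_k$. For $x_h\in Z_k$, \eqref{pi.eq} then yields
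\[
\sum_x\mu(x)\psi_h(x)^2d(x_h,x)\le\diam Z_k+\pi_k\diam S\le\frac{12D}{\theta_k}=\frac{24D}{\sigma_h}.
\]
With \eqref{eig.eq}, this proves \eqref{space.eq}.
\end{proof}

\section{The band-limited multiresolution scheme.}\label{band.sec}

We prove Theorem \ref{band.th}. Set $\xi_0=\ind$, and restrict all operators to functions of mean zero. Let $X=\log L$ and $Y=2\log\Sigma$. By \eqref{sigma.eq} and \eqref{eig.eq}, there is $\beta\in[1,C\log\ell]$ such that
\[
\nor{X-Y}\le\beta,\qquad|\log\lambda_i-2\log\sigma_i|\le\beta .
\]
No other property of the Haar basis will be used. Put $b=64\beta/\eps$ and $a_j=2bj$ for $j\in\Z$.

\subsection{Approximation spaces.}
Fix $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $[-b/2,b/2]$ and to $0$ outside $(-b,b)$. Define
\begin{gather*}
\Pi_j=\ind(X\le a_j),\qquad Q_j=\ind(Y\le a_j),\qquad\zeta_j=\zeta(X-a_j),\\
T_j=\Pi_j+\zeta_j(Q_j-\Pi_j)\zeta_j,\qquad P_j=\ind(T_j>1/2).
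\end{gather*}
By \eqref{dk.eq}, the operators $\ind(X\le a_j-b/2)(\Id-Q_j)$ and $\ind(X\ge a_j+b/2)Q_j$ have norm at most $2\beta/b$. Hence
\[
\nor{T_j-Q_j}\le2\,\nor{(\Id-\zeta_j)(Q_j-\Pi_j)}\le8\beta/b=\eps/8 .
\]
The spectrum of $T_j$ is then within $\eps/8$ of $\{0,1\}$, and $\nor{P_j-Q_j}\le\eps/4$. Moreover $T_j$ acts as the identity on the range of $\ind(X\le a_j-b)$, and as zero on the range of $\ind(X\ge a_j+b)$. Therefore
\begin{equation}\label{nest.eq}
\ind(X\le a_j-b)\preceq P_j\preceq\ind(X<a_j+b).
\end{equation}
In particular, the projections $P_j$ increase from $0$ to $\Id$.

\subsection{Wavelets and Jackson's inequality.}
The projections $P'_j=P_j-P_{j-1}$ and $Q'_j=Q_j-Q_{j-1}$ satisfy $\nor{P'_j-Q'_j}\le\eps/2$. The operator $G_j=\Id-(P'_j-Q'_j)^2$ commutes with both of them. Also $Q'_jP'_jQ'_j=G_jQ'_j$ and $P'_jQ'_jP'_j=G_jP'_j$. So $P'_jQ'_jG_j^{-1/2}$ maps the range of $Q'_j$ isometrically onto the range of $P'_j$, and
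\[
W=\sum_jP'_jQ'_jG_j^{-1/2}
\]
is orthogonal. We define $\xi_i=W\psi_i$.

If $2\log\sigma_i\in(a_{j-1},a_j]$, then $\psi_i$ is in the range of $Q'_j$, and
\[
\bra{\xi_i,\psi_i}=\bra{G_j^{1/2}\psi_i,\psi_i}\ge1-\eps^2/4 .
\]
Thus $\nor{\xi_i-\psi_i}\le\eps$. By \eqref{nest.eq}, $\xi_i$ involves only eigenvalues $\lambda$ with $a_{j-1}-b<\log\lambda<a_j+b$. These lie within a factor $R_\eps=e^{3b+\beta}\le\ell^{C/\eps}$ of $\lambda_i$.

Define $\Delta$ by $\Delta\xi_i=\lambda_i\xi_i$. What we have just proved implies that, for all $t>0$,
\[
\ind(L>R_\eps t)\preceq\ind(\Delta>t)\preceq\ind(L>t/R_\eps).
\]
Integrating against $st^{s-1}dt$ gives \eqref{diag.eq} for $s>0$, and inversion gives it for $s<0$. Finally, \eqref{jackson.eq} follows from
\[
\sum_{i\ge k}\bra{f,\xi_i}^2\le\lambda_k^{-2s}\sum_{i\geq1}\lambda_i^{2s}\bra{f,\xi_i}^2\le(R_\eps/\lambda_k)^{2s}\nor{L^sf}^2 .
\]
This ends the proof of Theorem \ref{band.th}. \qed

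\section{About the exponent $1/2$ and the logarithmic loss.}\label{lower.sec}

\begin{prop}\label{lower.prop}
Assume that $\mu$ is uniform and that some Haar basis satisfies \eqref{diag.eq} for given $s>0$ and $R\geq1$.
\begin{enumerate}
\item On the cycle with unit rates, if $1/2<s\le1$, then $R\ge n^{2-1/s}/C$.
\item On the hypercube $\{-1,1\}^k$, $k\geq2$, with rates $1/2$, we have $R\ge2^{-1/s}k/(C\log k)$.
\end{enumerate}
\end{prop}

Note that \eqref{diag.eq} for some $s>1$ implies \eqref{diag.eq} for $s=1$.

\begin{proof}
(1) One value of $\psi_1$ has modulus at least $1$, and its other values are zero or of the opposite sign. Hence $\EE(\psi_1)\ge1/n$. Since $L\preceq4\Id$ and $\lambda_1\le4\pi^2/n^2$,
\[
4^{s-1}/n\le\bra{\psi_1,L^s\psi_1}\le(4\pi^2R/n^2)^s .
\]

(2) The eigenvalues are the integers $j\le k$, with multiplicities $\binom kj$, and the coordinates $x_1,\dots,x_k$ are unit eigenvectors for $j=1$. Let $t=2^{1/s}R$, and let $Q$ be the projection on the $\psi_i$ with $\lambda_i\le t$. Its rank $r$ is at most $(k+1)^t$, and \eqref{diag.eq} gives $\nor{Qx_a}^2\ge1/2$ for every $a$.

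These $r$ vectors are built from at most $2r$ sets, any two of which are nested or disjoint. They are therefore constant on the atoms of a partition with at most $2r+1$ atoms. Let $m_A\in\mathbb R^k$ be the barycenter of an atom $A$. By Jensen's inequality,
\[
\mu(A)\,e^{|m_A|^2}\le\int e^{m_A\cdot x}\,d\mu(x)\le e^{|m_A|^2/2}.
\]
Hence
\[
\frac k2\le\sum_a\nor{Qx_a}^2\le\sum_A\mu(A)|m_A|^2\le2\sum_A\mu(A)\log\frac1{\mu(A)}\le2\log(2r+1),
\]
which is at most $Ct\log k$.
\end{proof}

\section{Summary of the construction, and computational issues.}\label{algo.sec}

The construction has four steps: pass from $c$ to $\hat c$, build a hierarchy, sort the children of each node, and apply $W$. For Theorem \ref{tv.th} the first and last steps are omitted. We now prove Theorem \ref{algo.th}. Under its hypothesis $\ell=O(\log n)$, and all non-zero cuts and eigenvalues lie between two powers of $n$. Constants may depend on $a$ and $\eps$.

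Besides minimum cuts, we use four known algorithms. In the last three, the input has $M$ edges and polynomially bounded weights, and ``nearly linear'' means $O(M\log^Cn)$.
\begin{description}
\item[(F1)] Given conductances and a measure $\nu$ on a set $Z$, one can minimize $c(U,Z\setminus U)/(\nu(U)\nu(Z\setminus U))$ within a factor $O(\log n)$ in polynomial time \cite{LR}.
\item[(F2)] The Schur complement of a Laplacian onto any set of vertices can be approximated, within a factor $2$ as a quadratic form, by a Laplacian with $O(n\log n)$ edges. This takes nearly linear time and succeeds with high probability \cite{DKPRS}.
\item[(F3)] In nearly linear time and with high probability, one can find a rooted tree with leaf set $\XX$, $O(n)$ nodes and height $H=O(\log^Cn)$, with the following property \cite{RST,Pe} (see also \cite{HMR}). Let $c_v$ be the boundary $\partial$ of the set of leaves below $v$, and let $v^+$ be the parent of $v$. Every indicator $\ind_F$ has an extension $\tilde f$ to the nodes such that
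\[
\sum_{v\neq\text{root}}c_v\,|\tilde f(v)-\tilde f(v^+)|\le\kappa_0\,\partial F,\qquad\kappa_0=O(\log^4n).
\]
\item[(F4)] Symmetric diagonally dominant systems can be solved with relative error $\eta$ in expected time $O(M\log^Cn\log(1/\eta))$ \cite{ST}.
\end{description}

\subsection{The weights.}
Let $L'=\sum_q\sqrt q\,(\Id-K_q)$, where the sum runs over the $O(\log n)$ powers of $2$ in a fixed polynomial range containing $[\lambda_1/2,2\lambda_{n-1}]$. Comparing eigenvalues gives $C^{-1}L^{1/2}\preceq L'\preceq CL^{1/2}$. So the conductances $c'$ of $L'$ and $\hat c$ have the same cuts up to a constant factor, hence the same total variation up to that factor. A basis adapted to $c'$ is therefore adapted to $\hat c$, once its weights and $\kappa$ are multiplied by constants. We can compute $c'$ in polynomial time. By \eqref{dyadic.eq} we have $c'\le C\hat c$, so that (A) for $c'$ is enough to apply Lemma \ref{diam.lem}.

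For a nearly linear cost, observe that
\[
q\,\bra{f,(\Id-K_q)f}=\min_g\big\{\EE(g)+q\nor{f-g}^2\big\}.
\]
This is a Schur complement of the graph obtained by attaching to each $x$ a pendant vertex with conductance $q\mu(x)$. Applying (F2) for each $q$ and summing, we get a graph with $O(n\log^2n)$ edges whose cuts are equivalent to those of $\hat c$. Deleting the edges of conductance below a suitable power of $n$ preserves this equivalence and makes the weights polynomially bounded.

From now on $c$ stands for the original conductances or for one of these substitutes for $\hat c$.

\subsection{A hierarchy in polynomial time.}
We replace the minimization in Lemma \ref{part.lem} by a local search started from $\PP_{j-1}$.

Testing (B) is a minimum cut problem, since all its terms other than $\partial U$ are additive in $U$. If (B) fails we merge, and by \eqref{merge.eq} the potential decreases by at least $2^j\mu_*$.

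For a minority $U$ of $Z$, the measure $\nu$ of (A) satisfies $\nu(Z\setminus U)\ge\nu(Z)/3$. So (F1) either finds a minority with $\nu(U)>8\ell\,c(U,Z\setminus U)$, or certifies (A) with $\Gamma=C\ell\log n$. In the first case we split, and by \eqref{split.eq} the potential decreases by at least $\nu(U)/2\ge2^{j-1}\mu_*$.

The potential never increases, so the proof of (C) still applies and $\Phi_j\le2^{j+1}\ell$. Each of the $O(\log n)$ levels thus needs at most $4\ell/\mu_*$ moves. Using the new value of $\Gamma$ in \eqref{cost.eq} and in Lemma \ref{diam.lem} proves part (1) of Theorem \ref{algo.th}.

\subsection{A hierarchy in nearly linear time.}
The tree of (F3) ignores $\mu$, so we rebuild it. Let $\rho=1+1/H$. Consider $J=O(H\log n)$ \emph{times} in geometric progression of ratio $\rho$. The first is less than $\mu(x)/c_x$ for every leaf $x$, and the last exceeds $1/c_v$ for every $v$ other than the root. Define, from the leaves upwards,
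\[
a_x(t)=\mu(x)/t,\qquad a_v(t)=\sum_{u^+=v}\min(a_u(t),c_u).
\]
A node $v$ other than the root is \emph{open} at time $t$ if $a_v(t)\le c_v$. All other nodes are \emph{closed}. An open node stays open.

Let $Z_v(t)$ be the set of leaves $x$ below $v$ such that the path from $x$ (included) to $v$ (excluded) is open. Let $B_v(t)$ be the set of highest closed nodes strictly below $v$. Then
\[
a_v(t')\le\frac{\mu(Z_v(t))}{t'}+\sum_{u\in B_v(t)}c_u
\]
for all $t'$, with equality for $t'=t$. Consequently
\begin{equation}\label{step.eq}
a_v(t/\rho)\le a_v(t)+\frac{\mu(Z_v(t))}{Ht}\le\rho\,a_v(t).
\end{equation}

The non-empty sets $Z_v(t)$ with $v$ closed form a partition of $\XX$, which coarsens with $t$. We call them \emph{cells}, and $v$ the \emph{top} of its cell. A cell $Z=Z_v(t)$ is \emph{heavy} if $\mu(Z)\ge t\,a_v(t)/J$. In that case
\begin{equation}\label{heavy.eq}
\partial Z\le c_v+\sum_{u\in B_v(t)}c_u\le2a_v(t)\le2J\mu(Z)/t .
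\end{equation}
At the first time the cells are heavy singletons, and at the last time the only cell is $\XX$, which is heavy. The nodes of our hierarchy are the pairs $(Z,t)$ with $Z$ heavy at time $t$. The parent of $(Z,t)$ is the first later heavy cell containing $Z$. We give the node $(S,s)$ the rate $\gamma_S=e^2J^3/s$.

\begin{prop}\label{fast.prop}
These rates satisfy \eqref{rate.eq}, and $\cost(\ind_F)\le CJ^4\kappa_0\,\partial F$ for all $F$.
\end{prop}

The proof rests on a bound for the mass that has to travel through a node before it belongs to a heavy cell. Fix a time $t$, and let $\tau(x)$ be the first time $\ge t$ at which the cell of $x$ is heavy. If $s\ge t$ and $v$ is closed at all times in $[t,s)$, let
\[
A^t_v(s)=\{x:\ \tau(x)\ge s,\ x\in Z_v(\tau(x))\}.
\]
When $s$ is the first time $\ge t$ at which $v$ is open, we simply write $A^t_v$. This is the set of leaves $x$ below $v$ whose cell at time $\tau(x)$ has its top strictly above $v$.

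\begin{lem}\label{load.lem}
If $v$ has height $k$, then $\mu(A^t_v(s))\le e^{2k/H}\,t\,a_v(s)$. In particular $\mu(A^t_v)\le e^{2k/H}\,t\,c_v$.
\end{lem}

\begin{proof}
We argue by induction on $k$. For a leaf there is equality if $s=t$. If $s>t$ the set is empty, because a closed leaf is a heavy cell.

Let $v$ be internal and $A=A^t_v(s)$. Let $t'$ be the first time in $[t,s)$ at which $Z_v(t')$ meets $A$, with $t'=s$ if there is none. Put $t^\circ=\max(t,t'/\rho)$. At each time $r\in[t',s)$, the set $Z_v(r)$ is the cell of a point of $A$, so it is not heavy. Then \eqref{step.eq} gives $a_v(r/\rho)\le(1+\frac1{HJ})a_v(r)$. The last step, which ends at $s$, costs at most a factor $\rho$. Hence $a_v(t^\circ)\le e^{2/H}a_v(s)$.

The set $A\cap Z_v(t^\circ)$ is empty unless $t^\circ=t$. Every other point of $A$ belongs to $A^t_u$ for some $u\in B_v(t^\circ)$. By induction,
\[
\mu(A)\le e^{2(k-1)/H}\,t\,\Big(\frac{\mu(Z_v(t^\circ))}{t^\circ}+\sum_{u\in B_v(t^\circ)}c_u\Big)=e^{2(k-1)/H}\,t\,a_v(t^\circ).\qedhere
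\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fast.prop}]
Let $(S,s)$ be a node with top $v$, and let $t<s$. Its children of time $t$ are disjoint and contained in $A^{\rho t}_v(s)$. Their total mass is at most $2e^2t\,a_v(s)\le2e^2tJ\mu(S)/s$. Using \eqref{heavy.eq} and summing over $t$ gives \eqref{rate.eq}. Also, $\theta_Z\le10J^3/t$ for a child $(Z,t)$.

In $\cost_S(\ind_F)$ choose $y=\tilde f(v)$, and bound $|\ind_F(x)-y|$ by the sum of the increments of $\tilde f$ between $x$ and $v$. All the nodes of time $t$ together contribute at most
\[
\frac{10J^3}t\sum_{u\neq\text{root}}\mu(A^{\rho t}_u)\,|\tilde f(u)-\tilde f(u^+)|\le CJ^3\kappa_0\,\partial F .
\]
It remains to sum over the $J$ times.
\end{proof}

Each time requires one pass over the tree and one over the edges. Proposition \ref{filter.prop} then gives an $O(\log^Cn)$-adapted basis in nearly linear time. For the substitute of $\hat c$, Proposition \ref{besov.prop} gives \eqref{sigma.eq} and \eqref{eig.eq} with larger powers of $\ell$. In particular $\sigma_i^2$ estimates $\lambda_i$. This proves part (2).

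\subsection{The band-limited transform.}
The Haar transform and the projections $Q_j$ cost $O(n)$ operations. So it suffices to apply $W$ and $W^*$, each of which has $O(\log n)$ non-zero terms. Note that $e^b=O(\log^Cn)$.

Fix a Gevrey function $\phi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $|\phi^{(r)}|\le C^r(r!)^2$ for all $r$. With $k_0=1/(1+e^b)$, set
\[
F(k)=\phi\Big(\frac k{k_0}\Big)\phi\Big(\frac{1-k}{k_0}\Big),\qquad F_1(k)=(1-F(k)^2)\,\ind_{k\ge1/2}.
\]
The function $\zeta(x)=F(1/(1+e^x))$ is admissible in Section \ref{band.sec}. For $q=e^{a_j}$ it gives
\[
T_j=F_1(K_q)+F(K_q)\,Q_j\,F(K_q).
\]
Both $F$ and $F_1$ are smooth on $[0,1]$, with $r$-th derivatives bounded by $(Ce^br^2)^r$. By Jackson's theorem, polynomials of degree $N\ge2r$ approximate them within $(Ce^br^2/N)^r$. Degree $Ce^b\log^2(1/\eta')$ therefore gives accuracy $\eta'$.

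Since the spectrum of $T_j$ is within $1/8$ of $\{0,1\}$, the projection $P_j$ is approximated with accuracy $\eta'$ by a polynomial in $T_j$ of degree $O(\log(1/\eta'))$. The same holds for $G_j^{-1/2}$ as a polynomial in $P'_j-Q'_j$, by the binomial series.

Thus $W$ and $W^*$ are approximated by three nested layers of polynomials of polylogarithmic degree. A bounded polynomial of degree $N$ amplifies errors by at most $C^N$. It is therefore enough to compute each inner layer with an accuracy $\exp(-\log^C(n/\eta))$, where $C$ increases from one layer to the next. At the bottom are $O(\log^C(n/\eta))$ products by kernels $K_q$. Each of them is a solution of the symmetric diagonally dominant system with matrix $\operatorname{diag}(\mu)(q\Id+L)$, which (F4) provides. This proves part (3), and ends the proof of Theorem \ref{algo.th}. \qed

\begin{thebibliography}{00}

\bibitem{AH} Auscher, P.; Hyt\"onen, T. {\it Orthonormal bases of regular wavelets in spaces of homogeneous type.} Appl. Comput. Harmon. Anal. 34 (2013), 266--296.

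\bibitem{ACGM} Avena, L.; Castell, F.; Gaudilli\`ere, A.; M\'elot, C. {\it Intertwining wavelets or multiresolution analysis on graphs through random forests.} Appl. Comput. Harmon. Anal. 48 (2020), 949--992. arXiv:1707.04616.

\bibitem{BDKY} Benjamini, I.; Duminil-Copin, H.; Kozma, G.; Yadin, A. {\it Disorder, entropy and harmonic functions.} Ann. Probab. 43 (2015), 2332--2373.

\bibitem{Bh} Bhatia, R. {\it Matrix analysis.} Springer (1997).

\bibitem{BKR} Bienkowski, M.; Korzeniowski, M.; R\"acke, H. {\it A practical algorithm for constructing oblivious routing schemes.} Proc. SPAA (2003).

\bibitem{CDPX} Cohen, A.; DeVore, R.; Petrushev, P.; Xu, H. {\it Nonlinear approximation and the space $BV(\mathbb R^2)$.} Amer. J. Math. 121 (1999), 587--628.

\bibitem{CM} Coifman, R. R.; Maggioni, M. {\it Diffusion wavelets.} Appl. Comput. Harmon. Anal. 21 (2006), 53--94.

\bibitem{Da} Davidson, K. R. {\it Almost commuting Hermitian matrices.} Math. Scand. 56 (1985), 222--240.

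\bibitem{Do} Donoho, D. L. {\it Unconditional bases are optimal bases for data compression and for statistical estimation.} Appl. Comput. Harmon. Anal. 1 (1993), 100--115.

\bibitem{DKPRS} Durfee, D.; Kyng, R.; Peebles, J.; Rao, A. B.; Sachdeva, S. {\it Sampling random spanning trees faster than matrix multiplication.} Proc. STOC (2017). arXiv:1611.07451.

\bibitem{GNC} Gavish, M.; Nadler, B.; Coifman, R. R. {\it Multiscale wavelets on trees, graphs and high dimensional data: theory and applications to semi supervised learning.} Proc. ICML (2010), 367--374.

\bibitem{GRST} Goranci, G.; R\"acke, H.; Saranurak, T.; Tan, Z. {\it The expander hierarchy and its applications to dynamic graph algorithms.} Proc. SODA (2021).

\bibitem{HVG} Hammond, D. K.; Vandergheynst, P.; Gribonval, R. {\it Wavelets on graphs via spectral graph theory.} Appl. Comput. Harmon. Anal. 30 (2011), 129--150.

\bibitem{HMR} Henzinger, M.; M\"unk, R.; R\"acke, H. {\it An improved quality hierarchical congestion approximator in near-linear time.} arXiv:2511.03716.

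\bibitem{Ka} Kato, T. {\it Perturbation theory for linear operators.} Springer (1966).

\bibitem{LGT} Le Magoarou, L.; Gribonval, R.; Tremblay, N. {\it Approximate fast graph Fourier transforms via multi-layer sparse approximations.} arXiv:1612.04542.

\bibitem{LR} Leighton, T.; Rao, S. {\it Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.} J. ACM 46 (1999), 787--832.

\bibitem{MMPRW} Maggs, B. M.; Miller, G. L.; Parekh, O.; Ravi, R.; Woo, S. L. M. {\it Finding effective support-tree preconditioners.} Proc. SPAA (2005).

\bibitem{Ma} Mallat, S. {\it A wavelet tour of signal processing.} Academic Press (2008).

\bibitem{NO} Narang, S. K.; Ortega, A. {\it Perfect reconstruction two-channel wavelet filter banks for graph structured data.} IEEE Trans. Signal Process. 60 (2012), 2786--2799.

\bibitem{Pe} Peng, R. {\it Approximate undirected maximum flows in $O(m\,\mathrm{polylog}(n))$ time.} Proc. SODA (2016).

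\bibitem{Ra} R\"acke, H. {\it Minimizing congestion in general networks.} Proc. FOCS (2002).

\bibitem{RST} R\"acke, H.; Shah, C.; T\"aubig, H. {\it Computing cut-based hierarchical decompositions in almost linear time.} Proc. SODA (2014).

\bibitem{RR} Rusu, C.; Rosasco, L. {\it Constructing fast approximate eigenspaces with application to the fast graph Fourier transforms.} arXiv:2002.09723.

\bibitem{SKS} Sharpnack, J.; Krishnamurthy, A.; Singh, A. {\it Detecting activations over graphs using spanning tree wavelet bases.} Proc. AISTATS (2013). arXiv:1206.0937.

\bibitem{Sh} Shuman, D. I.; Narang, S. K.; Frossard, P.; Ortega, A.; Vandergheynst, P. {\it The emerging field of signal processing on graphs.} IEEE Signal Process. Mag. 30 (2013), no. 3, 83--98.

\bibitem{ST} Spielman, D. A.; Teng, S.-H. {\it Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.} SIAM J. Matrix Anal. Appl. 35 (2014), 835--885.

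\end{thebibliography}
\end{document}
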